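\documentclass{amsart}
\usepackage{a4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\KK{{\mathbb K}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\Aff{{\mathbb A}}
\def\Ga{{\mathbb G}_a}
\def\quot{/\!\!/}
\def\SL{{\rm SL}}
\def\SO{{\rm SO}}
\def\Sp{{\rm Sp}}
\def\PGL{{\rm PGL}}
\def\Spec{{\rm Spec}}
\def\diag{{\rm diag}}

\begin{document}

\title[On Gromov ellipticity of quotients]%
{On Gromov ellipticity of quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

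\begin{abstract}
We study whether algebraic ellipticity in the sense of Gromov
passes from a principal $G$-bundle to its base, and show that
it always does if and only if $G$ is special in the sense of Serre.
Moreover, we present a smooth rational affine threefold which is
not elliptic but has an elliptic \'etale double cover.
As a consequence, neither strong dominability by affine space
nor the algebraic convex approximation property implies
ellipticity.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth variety over an algebraically closed
field $\KK$ of characteristic zero.
Gromov's notion of ellipticity~\cite{Gr} asks for an algebraic
substitute of the exponential map:
$X$ is \emph{elliptic} if there are a vector bundle $E \to X$
and a morphism $E \to X$ whose restriction to each fiber $E_x$
sends the origin to $x$ and is submersive there,
see Section~\ref{sec:sprays} for details.
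For $\KK = \CC$, elliptic varieties are Oka manifolds,
and ellipticity is the basic property of the algebraic side
of Oka theory.

Many elliptic varieties are known, among them the smooth
flexible affine varieties~\cite{AFKKZ}, the smooth projective
rational varieties~\cite{AKZ,Ba} and quartic double
spaces~\cite{DKZ}.
It is less clear how the property can fail.
An elliptic $X$ of dimension $n$ is \emph{strongly dominable}:
for every $x \in X$, some morphism $\Aff^n \to X$ sends $0$ to $x$
and is \'etale at~$0$.
For $\KK = \CC$, it also has the
\emph{algebraic convex approximation property}:
a holomorphic map from a neighbourhood of a compact convex set
$K \subseteq \CC^m$ to $X$ is on $K$ a uniform limit of
morphisms $\Aff^m \to X$, see~\cite{Fo1}.
In the holomorphic category, convex approximation characterizes
Oka manifolds by a theorem of Forstneri\v{c}~\cite{Fo2},
and therefore the Oka property descends along coverings and
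principal bundles.
One is led to the following questions;
see~\cite[Sec.~3.5]{Gr}, \cite{LT1,LT2} and the
surveys~\cite{Fo4,Za} for this circle of problems.

\begin{problem}
\label{prob:main}
Let $X$ be a smooth variety.
Does one of the following conditions force $X$ to be elliptic?
\begin{enumerate}
\item
Some finite \'etale cover of $X$, or some principal bundle
over $X$, is elliptic.
\item
$X$ is strongly dominable.
\item
$\KK = \CC$ and $X$ has the algebraic convex approximation property.
\end{enumerate}
\end{problem}

Ellipticity is known to ascend to finite \'etale covers and
to be local in the Zariski topology~\cite{Gr,KZ}.
The latter settles~\ref{prob:main}~(i) for bundles which are
Zariski locally trivial.
Recall that a linear algebraic group $G$ is \emph{special}
if all principal $G$-bundles have this property~\cite{Se}.
By Grothendieck~\cite{Gk}, the special groups are the connected
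ones for which the derived group of a Levi subgroup is a product
of groups $\SL_n$ and $\Sp_{2n}$.
Our first result says that descent fails for every other group,
in particular for every nontrivial finite one:

\begin{theorem}
\label{mainthm1}
For a linear algebraic group $G$, the following statements are
equivalent.
\begin{enumerate}
\item
The group $G$ is special.
\item
Whenever $Y \to X$ is a principal $G$-bundle of smooth varieties
and $Y$ is elliptic, then $X$ is elliptic.
\end{enumerate}
\end{theorem}

The failure already occurs for quite simple varieties.
Consider the affine threefold
$$
Y
\ := \
V(x^2+y^2+z^2-1, \ xv-u^2+1, \ yw-u^2+4)
\ \subseteq \
\Aff^6
$$
and the group $\Gamma \cong \ZZ/2\ZZ \times \ZZ/2\ZZ$
generated by the involutions
\begin{eqnarray*}
\sigma_1(x,y,z,u,v,w) & := & (-x,y,z,-u,-v,w),
\\
\sigma_2(x,y,z,u,v,w) & := & (x,-y,z,-u,v,-w).
\end{eqnarray*}

\begin{theorem}
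\label{mainthm2}
With the above data, set $X := Y/\Gamma$ and
$X' := Y/\langle \sigma_1\sigma_2 \rangle$.
Then $X$ is a smooth rational affine threefold and $X' \to X$
is an \'etale double cover.
The variety $X'$ is elliptic, whereas $X$ is not.
More precisely, no nonempty open subset of $X$ carries a
dominating spray with values in $X$.
\end{theorem}

\begin{corollary}
\label{cor:main}
All three parts of Problem~\ref{prob:main} have a negative
answer for smooth rational affine varieties of any given
dimension $n \ge 3$.
\end{corollary}

There are also simply connected affine counterexamples,
see Example~\ref{ex:simplyconn}, and counterexamples admitting
no nontrivial spray at all, namely the varieties of irreducible
$\SL_n$-representations of free groups,
see Example~\ref{ex:charvar}.
All our examples are non-complete.
We do not settle Gromov's question whether smooth
\emph{projective} unirational varieties are elliptic,
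see~\cite[Question~4.1]{Za} and~\cite{KM}.

The obstruction behind both theorems is arithmetic.
A spray provides affine lines through any $F$-valued point of $X$
which are defined over the field $F$ itself.
If $X$ is a quotient of $Y$, these lines lift to a twisted form
of~$Y$, and an anisotropic form has none.
This is worked out in Sections~\ref{sec:sprays}
and~\ref{sec:twists}.
Studying a group action through its twisted forms is a
classical principle, used systematically by Duncan and
Reichstein~\cite{DR}.
The closest precedents of our argument known to us are due to
Dubouloz and Kishimoto~\cite{DK}, who exclude cylinders by means
of forms over function fields, and to Balwe and
Sawant~\cite{BS}, who relate $\Aff^1$-connectedness of reductive
groups to isotropy.
Section~\ref{sec:threefold} contains the elementary proof of
Theorem~\ref{mainthm2}.
For Theorem~\ref{mainthm1}, proven in Section~\ref{sec:groups},
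we need in addition the theorems of Raghunathan--Ramanathan
and Bruhat--Tits--Rousseau.

\tableofcontents

\section{Sprays and affine lines}
\label{sec:sprays}

Here we collect the tools for verifying ellipticity and
formulate the necessary condition used for refuting it.
Varieties are irreducible, principal bundles are locally trivial
in the \'etale topology, and $F$ always stands for a field
containing~$\KK$.

\begin{definition}
Let $X$ be a smooth variety and $U \subseteq X$ open.
A \emph{spray on $U$ with values in $X$} is a vector bundle
$p \colon E \to U$ together with a morphism $s \colon E \to X$
which equals $p$ on the zero section.
It is \emph{dominating at $x \in U$} if the differential of
$s \colon E_x \to X$ at the origin is surjective, and
\emph{dominating} if this holds at all points of $U$.
The variety $X$ is \emph{elliptic} if there is a dominating
spray with $U=X$.
\end{definition}

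\begin{proposition}
\label{prop:local}
See~\cite[3.5.B]{Gr} and~\cite{KZ}.
A smooth variety $X$ is elliptic if and only if each $x \in X$
has an open neighbourhood carrying a spray with values in $X$
which is dominating at $x$.
\end{proposition}

The following consequences are standard.
We write $\Ga$ for the additive group.

\begin{corollary}
\label{cor:criteria}
Each of the following conditions implies ellipticity of
a smooth variety $X$.
\begin{enumerate}
\item
$X$ is covered by open subsets that are products of elliptic
varieties.
\item
Every tangent space of $X$ is spanned by velocity vectors of
$\Ga$-actions on~$X$.
\item
There is a principal $\Ga$-bundle $\pi \colon X \to B$
with $B$ elliptic.
\item
There is a Zariski locally trivial principal bundle
$\pi \colon Y \to X$ with $Y$ elliptic.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case, we check the condition of
Proposition~\ref{prop:local} at a point $x \in X$.
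For~(i), take products of dominating sprays.
For~(ii), choose $\Ga$-actions $\varphi^1, \ldots, \varphi^n$
whose velocity vectors span $T_xX$ and take
$$
X \times \Aff^n \ \to \ X,
\qquad
(x',t) \ \mapsto \
\varphi^1_{t_1} \circ \cdots \circ \varphi^n_{t_n}(x').
$$

For~(iii), pull back a dominating spray of $B$ to a small affine
neighbourhood $U$ of $x$.
This gives $s \colon U \times \Aff^n \to B$ with
$s(x',0) = \pi(x')$.
Principal $\Ga$-bundles over affine varieties are trivial,
so $s$ lifts to $\tilde s \colon U \times \Aff^n \to X$.
Translating by a regular function on $U$, we achieve
$\tilde s(x',0) = x'$.
Then $(x',t,t_0) \mapsto t_0 \cdot \tilde s(x',t)$, where
$t_0 \in \Ga$, is a dominating spray on $U$.

For~(iv), pull back a dominating spray of $Y$ by a local section
of $\pi$ near $x$ and compose with the smooth morphism $\pi$.
\end{proof}

For instance, a connected semisimple group is elliptic
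by~\ref{cor:criteria}~(ii), because its Lie algebra is spanned
by nilpotent elements.
Now we pass to points with values in larger fields.

\begin{construction}
Let $X$ be a smooth variety and $x \in X(F)$.
A \emph{line through $x$} is an $F$-morphism
$\gamma \colon \Aff^1_F \to X_F$ with $\gamma(0) = x$.
Its derivative $\gamma'(0)$ lies in the $F$-vector space $T_xX_F$.
We call the point $x$ \emph{mobile} if
$$
T_xX_F
\ = \
{\rm span}_F (\gamma'(0); \ \gamma \text{ a line through } x).
$$
\end{construction}

\begin{proposition}
\label{prop:mobile}
Let $\varphi \colon X_1 \to X$ be a morphism of smooth varieties,
$x_1 \in X_1(F)$ and $x := \varphi(x_1)$.
\begin{enumerate}
\item
If an open set $U \subseteq X$ carries a dominating spray with
values in $X$, then every point of $U(F)$ is mobile in $X$.
\item
If $\varphi$ is smooth and $x_1$ is mobile, then $x$ is mobile.
\item
If $\varphi$ is finite \'etale and $x$ is mobile,
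then $x_1$ is mobile.
\end{enumerate}
\end{proposition}

\begin{proof}
For a dominating spray, the fiberwise differential $E \to TU$
is a surjective map of vector bundles.
Thus, pulling back by a point of $U(F)$ gives a morphism
$\Aff^n_F \to X_F$ which sends the origin to this point and is
submersive there.
Restricting to the coordinate axes yields~(i).
For~(ii), compose the lines through $x_1$ with~$\varphi$.

We prove~(iii).
In characteristic zero, the affine line is geometrically simply
connected.
Hence every finite \'etale cover of $\Aff^1_F$ is the product of
$\Aff^1_F$ with its fiber over $0$.
So each line through $x$ lifts to a line through $x_1$,
and the differential of $\varphi$ at $x_1$ is bijective.
\end{proof}

\section{Anisotropic twists}
\label{sec:twists}

This section provides a general source of points which are not
mobile.
Throughout, $\Gamma$ is a finite group or a connected semisimple
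group over $\KK$.

\begin{construction}
\label{constr:twist}
Let $\tau$ be a principal $\Gamma$-bundle over $\Spec \, F$ and
$Z$ an affine $\Gamma$-variety.
The \emph{twist} of $Z$ by $\tau$ is the affine $F$-variety
$$
Z_\tau \ := \ (\tau \times Z)/\Gamma.
$$
For any $F$-scheme $T$, the $F$-morphisms $T \to Z_\tau$
correspond to the $\Gamma$-equivariant morphisms
$\tau \times_F T \to Z$.
If $Z$ is an algebraic group on which $\Gamma$ acts by
automorphisms, then $Z_\tau$ is an algebraic group over $F$.
\end{construction}

A connected semisimple $F$-group is \emph{anisotropic} if it
contains no nontrivial split torus.
Equivalently, it has no proper parabolic subgroup defined
over~$F$, see~\cite{BT}.
An example is the group $\SL_1(D)$ of elements of reduced norm
one in a central division algebra $D$ over $F$.

\begin{remark}
\label{rem:parabolic}
Let $H$ be connected semisimple and let its adjoint group
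$\Gamma$ act on it by conjugation.
Then the varieties of parabolic subgroups of $H_\tau$ are the
twists $\tau/P$ of the flag varieties $\Gamma/P$.
Consequently, $H_\tau$ is anisotropic if and only if
there is no proper parabolic subgroup $P \subsetneq \Gamma$ such
that $\tau/P$ has an $F$-point.
Note that an $F$-point of $\tau/P$ is the same as an equivariant
morphism $\tau \to \Gamma/P$.
\end{remark}

We will use two known results.
The first is due to Raghunathan and Ramanathan;
the hypothesis of triviality over the algebraic closure made
in~\cite{RR} is automatic in characteristic zero,
see also~\cite{Gi}.
The second is the theorem of Bruhat--Tits--Rousseau.

\begin{theorem}
\label{thm:known}
See~\cite{RR,Pr}.
\begin{enumerate}
\item
Let $F$ have characteristic zero.
Every principal bundle over $\Aff^1_F$ with connected reductive
structure group is a pullback from $\Spec \, F$.
\item
If $H$ is an anisotropic connected semisimple group over a
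complete discretely valued field $L$, then $H(L)$ is bounded.
\end{enumerate}
\end{theorem}

\begin{lemma}
\label{lem:nolines}
If $H$ is an anisotropic connected semisimple group over $F$,
then every $F$-morphism $\Aff^1_F \to H$ is constant.
\end{lemma}

\begin{proof}
This is well known; we recall the argument.
Put $L := F(\!(t^{-1})\!)$.
Since the varieties of parabolic subgroups are proper, an
$L$-point of one of them specializes to an $F$-point.
Hence $H$ stays anisotropic over $L$, and $H(L)$ is bounded.
Embed $H$ into some $\SL_N$ and view the morphism as a matrix
$g(t) \in H(F[t])$, say of degree~$d$.
The matrices $g(t^k) \in H(L)$ have degree $kd$ for all $k \ge 1$.
Boundedness forces $d=0$.
\end{proof}

\begin{proposition}
\label{prop:obstruction}
Let $\pi \colon Y \to X$ be a principal $\Gamma$-bundle of
smooth varieties and $\varphi \colon Y \to Z$ an equivariant
morphism to an affine $\Gamma$-variety.
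Let $x \in X(F)$, denote by $\tau$ the fiber of $\pi$ over $x$ and
assume that all $F$-morphisms $\Aff^1_F \to Z_\tau$ are constant.
Then every line $\gamma$ through $x$ has the following properties.
\begin{enumerate}
\item
The induced morphism $X \to Z \quot \Gamma$ is constant
along $\gamma$.
\item
If $\varphi$ maps $\tau$ into a closed invariant subset
$Z_0 \subseteq Z$, then $\gamma$ factors through
$\pi(\varphi^{-1}(Z_0))$.
\end{enumerate}
\end{proposition}

\begin{proof}
The principal bundle $\gamma^*Y$ over $\Aff^1_F$ is a pullback
from $\Spec \, F$.
For finite $\Gamma$, this was observed in the proof of
Proposition~\ref{prop:mobile}, and for connected $\Gamma$ it is
Theorem~\ref{thm:known}~(i).
Its fiber over $0$ is $\tau$.
Thus, there is a cartesian diagram
$$
\xymatrix{
{\tau \times_F \Aff^1_F}
\ar[r]^{\quad \tilde\gamma}
\ar[d]
&
Y
\ar[d]^{\pi}
\\
{\Aff^1_F}
\ar[r]_{\gamma}
&
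X
}
$$
where $\tilde\gamma$ is equivariant and restricts over $0$
to the natural map $\tau \to Y$.
By Construction~\ref{constr:twist}, the composition
$\varphi \circ \tilde\gamma$ corresponds to an $F$-morphism
$\Aff^1_F \to Z_\tau$.
The latter is constant.
So $\varphi \circ \tilde\gamma$ is the projection to $\tau$
followed by $\tau \to Y \to Z$.
Both assertions follow.
\end{proof}

\begin{corollary}
\label{cor:groupbundle}
Let $\Gamma$ act by automorphisms on a nontrivial connected
semisimple group $H$ and let $W \to B$ be a principal
$\Gamma$-bundle of smooth varieties.
Consider the associated bundle of groups and its unit section:
$$
X \ := \ (W \times H)/\Gamma,
\qquad\qquad
e \colon B \ \to \ X.
$$
If the fiber of $X \to B$ over $b \in B(F)$ is anisotropic,
then the point $e(b) \in X(F)$ is not mobile.
In particular, $X$ is not elliptic.
\end{corollary}

\begin{proof}
The fiber $\tau$ of $W \times H \to X$ over $e(b)$ is the fiber of
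$W \to B$ over $b$, and $H_\tau$ is the fiber of $X \to B$
over $b$.
By Lemma~\ref{lem:nolines}, we may apply
Proposition~\ref{prop:obstruction}~(ii) to the projection
$W \times H \to H$ and $Z_0 = \{1\}$.
Hence every line through $e(b)$ lies in $e(B)$, a smooth closed
subvariety of codimension $\dim(H) > 0$ in $X$.
The supplement follows from Proposition~\ref{prop:mobile}~(i).
\end{proof}

\section{Proof of Theorem~\ref{mainthm2}}
\label{sec:threefold}

The threefold $Y$ lies over the affine quadric
$Q := V(x^2+y^2+z^2-1) \subseteq \Aff^3$.
The obstruction comes from the action of $\Gamma$ on $Q$,
and the coordinates $u,v,w$ serve to remove the fixed points.
We first look at the involution $\iota$ of $Q$ induced by
$\sigma_1\sigma_2$ and the open set where it acts freely:
$$
\iota(x,y,z) \ = \ (-x,-y,z),
\qquad\qquad
Q_0 \ := \ Q \setminus V(x,y).
$$

\begin{lemma}
\label{lem:quadric}
The smooth surface $Q_0/\langle \iota \rangle$ is elliptic.
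\end{lemma}

\begin{proof}
In the coordinates $\xi := x + \sqrt{-1}\,y$ and
$\eta := x - \sqrt{-1}\,y$, the quadric is given by
$\xi\eta = 1-z^2$.
The triangular derivations
$$
\delta_1
\ := \
\xi^2 \frac{\partial}{\partial z}
- 2 \xi z \frac{\partial}{\partial \eta},
\qquad\qquad
\delta_2
\ := \
\eta^2 \frac{\partial}{\partial z}
- 2 \eta z \frac{\partial}{\partial \xi}
$$
annihilate this equation, commute with $\iota$ and vanish on
$V(\xi,\eta)$.
So they define $\Ga$-actions on $Q_0$ commuting with $\iota$.
At a point with $z \ne 0, \pm 1$, we have $\xi\eta z \ne 0$, and
the two velocity vectors are linearly independent.

At any point of $Q_0$, one of $\xi,\eta$ is nonzero.
The corresponding action changes $z$ into $z + t\xi^2$ or
$z + t\eta^2$ and thus moves the point into the locus
$z \ne 0,\pm 1$.
Consequently, the velocity vectors of suitable conjugates of the
two actions span the tangent space at the given point.
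All these actions descend to $Q_0/\langle \iota \rangle$,
and Corollary~\ref{cor:criteria}~(ii) applies.
\end{proof}

\begin{lemma}
\label{lem:charts}
The threefold $Y$ is smooth and irreducible.
It is covered by four $\sigma_1\sigma_2$-invariant open subsets,
each of which is a principal $\Ga$-bundle over $Q_0$ with
$\Ga$-action commuting with $\sigma_1\sigma_2$.
\end{lemma}

\begin{proof}
For $k \in \{\pm 1\}$ and $l \in \{\pm 2\}$, consider
the open subset
$$
Y_{k,l}
\ := \
Y \setminus \bigl( V(x,u+k) \cup V(y,u+l) \bigr).
$$
These four sets cover $Y$, and they are invariant under
$\sigma_1\sigma_2$, which fixes $u$.
On $Y_{k,l}$ we have the regular functions
$$
\alpha \ := \ \frac{u-k}{x} \ = \ \frac{v}{u+k},
\qquad\qquad
\beta \ := \ \frac{u-l}{y} \ = \ \frac{w}{u+l}.
$$
Together with $x,y,z$ they define an isomorphism
$$
Y_{k,l}
\ \cong \
\{(x,y,z,\alpha,\beta) \in Q \times \Aff^2; \
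x\alpha - y\beta = l-k\},
$$
the inverse being given by $u = k + x\alpha$,
$v = \alpha(u+k)$ and $w = \beta(u+l)$.
Since $l-k \ne 0$, the right hand side is a principal $\Ga$-bundle
over $Q_0$ with respect to
$t \cdot (\alpha,\beta) = (\alpha+ty,\beta+tx)$.
The involution $\sigma_1\sigma_2$ changes the signs of
$x,y,\alpha,\beta$ and hence commutes with this action.
Finally, the $Y_{k,l}$ are smooth, irreducible and all contain the
nonempty set $xy \ne 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm2}]
First we check that $\Gamma$ acts freely on $Y$.
A fixed point of $\sigma_1$ would satisfy $x=u=0$, contradicting
$xv = u^2-1$, and similarly for $\sigma_2$.
A fixed point of $\sigma_1\sigma_2$ would satisfy $x=y=0$ and thus
$1 = u^2 = 4$.
So $X$ and $X'$ are smooth affine threefolds, $Y \to X$ is a
principal $\Gamma$-bundle and $X' \to X$ is \'etale of degree two.

By Lemma~\ref{lem:charts}, the variety $X'$ is covered by four
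principal $\Ga$-bundles over $Q_0/\langle \iota \rangle$.
Lemma~\ref{lem:quadric} and
Corollary~\ref{cor:criteria}~(i), (iii) show that $X'$ is
elliptic.

Next we determine the function field $F := \KK(X)$.
The functions $a := x^2$, $z$ and $c := xyu$ are
$\Gamma$-invariant.
The field $\KK(Y) = \KK(x,y,z,u)$ arises from $\KK(a,z,c)$ by
adjoining $x$ and $y$, where $y^2 = 1-a-z^2$.
This extension has degree at most four, and we conclude
$$
F \ = \ \KK(a,z,c).
$$
In particular, $a,z,c$ are algebraically independent and $X$ is
rational.

Now let $\tau = \Spec \, \KK(Y)$ be the fiber of $Y \to X$ over
the generic point and consider the equivariant projection
$Y \to Q$.
An $F$-morphism $\Aff^1_F \to Q_\tau$ is an equivariant
homomorphism $\mathcal{O}(Q) \to \KK(Y)[t]$.
By equivariance, it sends $x,y,z$ to $xf,yg,h$ with
polynomials $f,g,h \in F[t]$, and these satisfy
\begin{equation}
\label{eq:twist}
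a f^2 + (1-a-z^2) g^2 + h^2 \ = \ 1.
\end{equation}

\smallskip

\noindent
\emph{Claim.} Every solution $f,g,h \in F[t]$ of~\eqref{eq:twist}
is constant.

\smallskip

\noindent
Otherwise, let $d > 0$ be the maximum of the three degrees.
Comparing the coefficients of $t^{2d}$ gives
$f_0,g_0,h_0 \in F$, not all zero, with
$$
a f_0^2 + (1-a-z^2) g_0^2 + h_0^2 \ = \ 0.
$$
After scaling, $f_0,g_0,h_0$ lie in $\KK(z,c)[a]$ and are not all
divisible by $a$.
Modulo~$a$, we obtain $h_0^2 \equiv (z^2-1)g_0^2$.
As $z^2-1$ is not a square in $\KK(z,c)$, both $g_0$ and $h_0$ are
divisible by $a$.
Then $a^2$ divides $af_0^2$, and so $a$ divides $f_0$.
This contradiction proves the claim.

\smallskip

Proposition~\ref{prop:obstruction}~(i) now says that the function
$z$ is constant along each line through the generic point of $X$.
Since $dz \ne 0$, the generic point is not mobile.
By Proposition~\ref{prop:mobile}~(i), no nonempty open subset of
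$X$ carries a dominating spray.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Set $X_n := X \times \Aff^{n-3}$ and $X'_n := X' \times \Aff^{n-3}$.
Then $X_n'$ is an elliptic \'etale double cover of $X_n$.
By Corollary~\ref{cor:criteria}~(iv), the variety $X_n$ is not
elliptic.
Strong dominability passes from $X_n'$ to $X_n$ by composing with
the covering map.
For $\KK = \CC$, a holomorphic map from an open convex
neighbourhood of a compact convex set $K \subseteq \CC^m$ to $X_n$
lifts to $X_n'$.
By~\cite{Fo1}, the lift is on $K$ a uniform limit of morphisms
$\Aff^m \to X_n'$.
Projecting these to $X_n$ gives the desired approximation.
\end{proof}

\begin{remark}
Let $\KK = \CC$.
Being covered by the Oka manifold $X'$, the threefold $X$ is Oka.
As it is also Stein, it admits a dominating \emph{holomorphic}
spray, see~\cite{Fo3}.
Moreover, by Kusakabe's theorem~\cite{Ku}, every elliptic variety
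of dimension~$n$ is the image of $\Aff^{n+1}$ under a morphism.
Thus, there is a surjective morphism $\Aff^4 \to X$.
\end{remark}

\section{Proof of Theorem~\ref{mainthm1}}
\label{sec:groups}

For a group $G$ which is not special, we have to produce a
situation to which Corollary~\ref{cor:groupbundle} applies.
If $G$ is connected, we take the anisotropic kernel of its
generic principal bundle.
If not, we build a division algebra out of the component group.
Fix an embedding $G \subseteq \SL_m$ and let $G$ act on $\SL_m$
via $g \cdot h := hg^{-1}$.

\begin{construction}
\label{constr:connected}
Let $G$ be connected and set $F := \KK(\SL_m/G)$.
Choose a parabolic subgroup $P \subseteq G$, possibly $G$ itself,
which is minimal with the property that the generic point of
$\SL_m/G$ lifts to a point
$$
b \ \in \ B(F),
\qquad\qquad
B \ := \ \SL_m/P.
$$
Let $\Gamma$ be the adjoint group of the quotient of $P$ by its
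radical, $N$ the kernel of $P \to \Gamma$ and $H$ the simply
connected cover of $\Gamma$.
Then $\Gamma$, and hence $P$, acts on $H$ by conjugation.
With the principal $\Gamma$-bundle $W := \SL_m/N$ over $B$, we set
$$
X
\ := \
(W \times H)/\Gamma
\ = \
(\SL_m \times H)/P.
$$
\end{construction}

\begin{proposition}
\label{prop:connected}
In Construction~\ref{constr:connected}, there is a principal
$G$-bundle $Y \to X$ with $Y$ elliptic.
If $G$ is not special, then $X$ is not elliptic.
\end{proposition}

\begin{proof}
Pulling back $\SL_m \to \SL_m/G$ along $X \to \SL_m/G$ gives the
principal $G$-bundle
$$
Y \ := \ \SL_m \times \bigl( (G \times H)/P \bigr)
\ \to \ X,
\qquad
(h,[g,h']) \ \mapsto \ [hg,h'].
$$
The flag variety $G/P$ is covered by the translates of its big
cell.
These are affine spaces, and $G \to G/P$ is trivial over each of
them.
So $Y$ is covered by open subsets isomorphic to
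$\SL_m \times \Aff^k \times H$ and is elliptic by
Corollary~\ref{cor:criteria}.

Assume that $H$ is trivial.
Then $P$ is connected and solvable, hence special, and $b$ lifts
to $\SL_m(F)$.
Thus $\SL_m \to \SL_m/G$ has a rational section and, by
homogeneity, is Zariski locally trivial.
Because $\SL_m$ is special, every principal $G$-bundle is Zariski
locally a pullback of this one, compare~\cite{Se}.
So $G$ is special.

Consequently, if $G$ is not special, then $H$ is nontrivial.
Let $\tau$ be the fiber of $W \to B$ over $b$.
Consider a proper parabolic subgroup $P' \subsetneq \Gamma$.
Its inverse image $P'' \subsetneq P$ is parabolic in $G$,
and $\tau/P'$ is the fiber of $\SL_m/P'' \to B$ over~$b$.
By minimality of $P$, this fiber has no $F$-point.
Remark~\ref{rem:parabolic} shows that $H_\tau$ is anisotropic,
and Corollary~\ref{cor:groupbundle} gives the assertion.
\end{proof}

For disconnected groups, we need an auxiliary variety.
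The division algebra will come from two commuting cyclic groups.
One of them is divided out in advance, which does not yet destroy
ellipticity.

\begin{construction}
\label{constr:V}
Let $p$ be a prime, $\mu_p \subseteq \KK^*$ the group of $p$-th
roots of unity and $E_{ij}$ the $p \times p$ matrix units,
with indices taken modulo $p$.
For $\zeta \in \mu_p$ set
$$
d(\zeta) \ := \ \diag(\zeta, \zeta^2, \ldots, \zeta^p),
\qquad\qquad
\varrho \ := \ \sum_{i=1}^p E_{i+1,i}.
$$
Then $d(\zeta) E_{ij} d(\zeta)^{-1} = \zeta^{i-j}E_{ij}$ and
$d(\zeta) \varrho = \zeta \varrho \, d(\zeta)$.
With $W_0 := \Aff^2 \setminus \{0\}$, let $\mu_p$ act freely on
$W_0 \times \SL_p$ and define
$$
V \ := \ (W_0 \times \SL_p)/\mu_p,
\qquad\qquad
\zeta \cdot (w,h) \ := \ (\zeta w, \, d(\zeta) h d(\zeta)^{-1}).
$$
Conjugation by $\varrho$ on the second factor commutes with
this action and thus defines an action of a cyclic group $C$ of
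order $p$ on $V$.
It fixes pointwise the subvariety
$$
S \ := \ (W_0 \times \{1\})/\mu_p \ \subseteq \ V.
$$
\end{construction}

\begin{lemma}
\label{lem:V}
The smooth quasiprojective variety $V$ is elliptic.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:criteria}~(ii), it suffices to span the
tangent spaces of $W_0 \times \SL_p$ by velocity vectors of
$\Ga$-actions commuting with $\mu_p$.
The unipotent one parameter subgroups of $\SL_2$, acting on $W_0$,
provide the directions of the first factor.

Let $A$ be a polynomial map from $\Aff^2$ to the nilpotent
$p \times p$ matrices such that
$A(\zeta w) = d(\zeta) A(w) d(\zeta)^{-1}$.
Then we have a $\Ga$-action commuting with $\mu_p$:
$$
t \cdot (w,h) \ := \ (w, \, \exp(tA(w)) h).
$$
Given $w \in W_0$ and $i \ne j$, choose homogeneous polynomials
$f,g$, not vanishing at $w$, of degrees congruent to $i-j$ and
$j-i$ modulo $p$.
Then admissible choices of $A$ are $fE_{ij}$ and
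$$
(1+gE_{ji}) \, fE_{ij} \, (1-gE_{ji})
\ = \
f E_{ij} + fg(E_{jj}-E_{ii}) - fg^2E_{ji}.
$$
As $i,j$ vary, the values of these maps at $w$ span the Lie algebra
of $\SL_p$.
This provides the directions of the second factor.
\end{proof}

\begin{proposition}
\label{prop:disconnected}
If $G$ is not connected, then there is a principal $G$-bundle
$Y \to X$ of smooth varieties such that $Y$ is elliptic
and $X$ is not.
\end{proposition}

\begin{proof}
Let $G^0 \subseteq G$ be the unit component.
The finite group $\Pi := G/G^0$ acts freely on the smooth
quasiprojective variety $M := \SL_m/G^0$.
Choose a subgroup $C \subseteq \Pi$ of prime order $p$ and let it
act on the variety $V$ of Construction~\ref{constr:V}.
Consider
$$
V'
\ := \
\{\psi \colon \Pi \to V; \
\psi(c\kappa) = c \cdot \psi(\kappa)
\text{ for all } c \in C, \ \kappa \in \Pi\}
\ \cong \
V^{[\Pi : C]},
$$
with the $\Pi$-action
$(\kappa \cdot \psi)(\kappa') := \psi(\kappa'\kappa)$.
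The evaluation $V' \to V$, $\psi \mapsto \psi(1)$ is smooth and
$C$-equivariant.
Over $S \subseteq V$, it has a section by $\Pi$-fixed points,
given by the constant maps.
We obtain a principal $G$-bundle
$$
Y \ := \ \SL_m \times V'
\ \to \
X \ := \ (M \times V')/\Pi,
$$
and $Y$ is elliptic by Lemma~\ref{lem:V}.
In order to see that $X$ is not elliptic, we use the morphisms
$$
\xymatrix@C=50pt{
X
&
{X_1 := (M \times V')/C}
\ar[l]_-{\text{finite \'etale}}
\ar[r]^-{\text{smooth}}
&
{X_2 := (M \times V)/C.}
}
$$
The variety $X_2$ is a bundle of groups as in
Corollary~\ref{cor:groupbundle}, with the data
$$
\Gamma = C \times \mu_p,
\qquad
H = \SL_p,
\qquad
W = M \times W_0,
\qquad
B = (M/C) \times S.
$$
By the above, its unit section $e \colon B \to X_2$ lifts to a
morphism $e_1 \colon B \to X_1$.

Let $F := \KK(B)$ and let $b \in B(F)$ be the generic point.
The fiber of $X_2$ over $b$ is $\SL_1(D)$, where $D$ is the central
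simple $F$-algebra of $\Gamma$-equivariant rational maps from $W$
to the $p \times p$ matrices.
We show that $D$ is a division algebra.
Let $w_1,w_2$ be the coordinates on $W_0$ and fix a generator
$\zeta \in \mu_p$.
Under conjugation, $C$ acts on $d(\zeta)$ through a faithful
character.
By Kummer theory, there is a function $\theta \in \KK(M)^*$
transforming by the same character.
Then $D$ contains
$$
I \ := \ w_1 \varrho,
\qquad
J \ := \ \theta \, d(\zeta),
\qquad\text{with}\qquad
I^p = w_1^p,
\quad
J^p = \theta^p,
\quad
JI = \zeta IJ.
$$
The $p^2$ products $J^jI^i$ with $0 \le i,j < p$ are linearly
independent and hence form an $F$-basis of $D$.
We have $F = F_0(w_1^p)$, where $w_1^p$ is transcendental over
$F_0 := \KK(M/C)(w_2/w_1)$.
Moreover, $F_0[J] \cong \KK(M)(w_2/w_1)$ is a field.
Thus, the subring of $D$ generated by $F_0[J]$ and $I$ is a skew
polynomial ring in $I$ over a field and has no zero divisors.
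The algebra $D$ arises from this subring by inverting the nonzero
elements of the central subring $F_0[I^p]$.
So $D$ has no zero divisors and, being of finite dimension,
is a division algebra.

Now assume that $X$ is elliptic.
Applying parts~(i), (iii) and~(ii) of
Proposition~\ref{prop:mobile} in this order, we see that the image
of $e_1(b)$ in $X(F)$, then $e_1(b) \in X_1(F)$ and finally
$e(b) \in X_2(F)$ are mobile.
As $\SL_1(D)$ is anisotropic, this contradicts
Corollary~\ref{cor:groupbundle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm1}]
If $G$ is special, then ellipticity descends by
Corollary~\ref{cor:criteria}~(iv).
If $G$ is not special, then Proposition~\ref{prop:connected}
or Proposition~\ref{prop:disconnected} provides a counterexample,
according to whether or not $G$ is connected.
\end{proof}

\begin{example}
\label{ex:simplyconn}
Take $G = \SO_3 \subseteq \SL_3$, which is not special.
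In Construction~\ref{constr:connected}, we have $P = G$ and
$H = \SL_2$.
Identify $\SL_2$ with the unit quaternions
$\{(s,v) \in \Aff^1 \times \Aff^3; \ s^2 + v^tv = 1\}$.
Then $[g,(s,v)] \mapsto ((gg^t)^{-1},s,gv)$ identifies $X$ with the
affine variety of dimension eight
$$
\{(A,s,v); \ A \text{ a symmetric } 3 \times 3 \text{ matrix}, \
\det(A) = 1, \ s^2 + v^tAv = 1\}.
$$
It is not elliptic, although it is an \'etale locally trivial
bundle with elliptic fiber $\SL_2$ over the elliptic base
$\SL_3/\SO_3$.
For $\KK = \CC$, fiber and base are simply connected and hence so
is $X$.
As a free quotient of $\SL_3 \times \SL_2$, it is strongly
dominable.
It also has the algebraic convex approximation property, because
holomorphic principal bundles over convex domains are trivial by
Grauert's theorem.
\end{example}

\begin{example}
\label{ex:charvar}
Let $n,r \ge 2$ and $(n,r) \ne (2,2)$.
Consider the open set $Y \subseteq \SL_n^r$ of irreducible
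representations of the free group of rank $r$.
Conjugation makes $Y$ a principal $\PGL_n$-bundle over a smooth
open subset $X$ of the character variety $\SL_n^r \quot \PGL_n$.
The tuples having a common invariant subspace of dimension $k$,
where $0 < k < n$, form a set of codimension at least
$(r-1)k(n-k) \ge 2$.
For smooth affine varieties, condition~\ref{cor:criteria}~(ii)
is inherited by complements of closed subsets of codimension at
least two~\cite{FKZ}.
So $Y$ is elliptic.

Let $\tau$ be the generic fiber of $Y \to X$.
We show that $(\SL_n)_\tau$ is anisotropic.
Otherwise, Remark~\ref{rem:parabolic} gives an equivariant rational
map from $\SL_n^r$ to a Grassmannian of $k$-planes, $0 < k < n$.
Since $\SL_n^r$ is factorial with only constant units, this map is
represented by a morphism $f \colon \SL_n^r \to \bigwedge^k \KK^n$
with coprime components, unique up to a scalar.
As $\SL_n$ has no characters, $f$ is $\SL_n$-equivariant.
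But a generator of the center acts trivially on the source and by
a scalar different from one on the target, a contradiction.
By Lemma~\ref{lem:nolines} and
Proposition~\ref{prop:obstruction}~(i), applied to $Z = \SL_n^r$,
every line through the generic point of $X$ is constant.
Consequently, every spray with values in $X$, on any open subset,
is trivial in the sense that $s = p$.
\end{example}

\end{document}
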